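\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\SL}{\operatorname{SL}_2}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\cub}[2]{\Big(\frac{#1}{#2}\Big)_3}

\begin{document}
\title[Metaplectic cusp forms over primes]
{Metaplectic cusp forms over primes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dunn showed that the Fourier coefficients of a cubic metaplectic cusp form
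cancel when summed over primes, with a saving of $X^{1/34}$. We give a short
proof of this theorem, which saves $X^{1/22}$ and depends more mildly on the
weight and on the modulus.

Both the linear and the bilinear estimate come from one identity, which
expresses the dilates of the form as finite Fourier transforms of bounded
functions. Our bilinear estimate covers a wider range than was known, so a
soft linear estimate is enough. The proof uses no circle method, Voronoi
summation, Kloosterman sums, cubic large sieve or Shimura correspondence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and statement of results}
The Fourier coefficients of a metaplectic form are in general not
multiplicative, and this makes their sums over primes accessible through
bilinear forms. Duke and Iwaniec \cite{DI} carried this out in 1990 for
holomorphic cusp forms of half-integer weight, and saved $X^{1/156}$. Dunn
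\cite{Dun} proved the analogue for cusp forms on the cubic cover of
$\operatorname{GL}_2$. His proof combines the Browning--Vishe circle method,
Voronoi formulae in the level aspect, Weil's bound and Heath-Brown's cubic
large sieve. Our purpose is to prove Dunn's theorem without these tools.

Let $\omega=e^{2\pi i/3}$, $\OO=\mathbb{Z}[\omega]$, $\lambda=\sqrt{-3}$ and
$N(z)=|z|^2$. Call $a\in\OO$ \emph{primary} if $a\equiv1\pmod 3$. On the group
\[
\Gamma:=\{\gamma\in\SL(\OO):\gamma\equiv I\pmod 3\}
\]
the cubic residue symbol defines a character $\chi$, by a theorem of Kubota
\cite{Kub}:
\[
\chi\mat pqcd:=\cub cp \quad\text{if } c\neq0,
\qquad \chi\mat pq0d:=1 .
\]
Fix a cubic metaplectic cusp form $f\neq0$ on
$\HH=\CC\times\mathbb{R}_{>0}$. Thus $f(\gamma w)=\chi(\gamma)f(w)$ for
$\gamma\in\Gamma$, $\Delta f=-\tau(2-\tau)f$ for some $\tau\in\CC$, and $f$
vanishes at every cusp. (The forms in \cite{Dun} are automorphic for the
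larger group $\langle\SL(\mathbb{Z}),\Gamma\rangle$, so they are included.)
With $\check e(z):=e^{2\pi i(z+\overline z)}$ we have
\begin{equation}\label{fourier0}
f(z,t)=\sum_{0\neq\nu\in\lambda^{-3}\OO}
\rho_f(\nu)\,tK_{\tau-1}(4\pi|\nu|t)\,\check e(\nu z).
\end{equation}
We write $\rho(n):=\rho_f(\lambda^{-3}n)$ for $0\ne n\in\OO$.

Let $K\geq1$, and let $W_K$ be a smooth function supported in $[1,2]$ with
\begin{equation}\label{weight}
W_K^{(j)}(x)\ll_jK^j\qquad(j\geq0).
\end{equation}
Let $u,v\in\OO$ be coprime, with $u$ primary and $0\neq v\equiv0\pmod3$. The
sum to be estimated is
\[
\mathscr P_f(X,v,u;W_K):=\sum_{n\equiv u\ (\mathrm{mod}\ v)}
\rho(n)\Lambda(n)W_K\Big(\frac{N(\lambda^{-3}n)}X\Big),
\]
where $\Lambda$ is the von Mangoldt function of $\OO$.

\begin{theorem}\label{main}
For $\eps>0$ and $X\geq1$ we have
\[
\mathscr P_f(X,v,u;W_K)\ll_{\eps,f}K^4N(v)X^{1-1/22+\eps}.
\]
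\end{theorem}

This implies the main theorem of \cite{Dun}, namely Theorem~1.2 there, in
which the bound is $(XKN(v))^\eps K^8N(v)^4X^{1-1/34}$. The next statement
appears in \cite[Corollary~1.3]{Dun} with $578$ in place of $198$.

\begin{corollary}\label{cor}
For $\eps>0$ and $X\geq1$, the sums
\[
\sum_{\substack{n\equiv u\ (\mathrm{mod}\ v)\\N(n)\leq X}}\rho(n)\Lambda(n)
\qquad\text{and}\qquad
\sum_{\substack{\varpi\equiv u\ (\mathrm{mod}\ v)\\
\varpi\text{ prime},\ N(\varpi)\leq X}}\rho(\varpi)\log N(\varpi)
\]
are both $O_{\eps,f,v}(X^{1-1/198+\eps})$.
\end{corollary}

We deduce Theorem \ref{main} from a linear and a bilinear estimate. For
$Y\geq1$ and primary $a$, define the Type-I sum
\[
\mathscr T(a,Y;W_K):=\sum_{\substack{b\in\OO\\ab\equiv u\ (\mathrm{mod}\ v)}}
\rho(ab)W_K\Big(\frac{N(ab)}Y\Big).
\]

\begin{prop}\label{type1}
For every primary $a$ we have
\begin{equation}\label{type1a}
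\mathscr T(a,Y;W_K)\ll_fK^2Y^{1/2}.
\end{equation}
If $a$ is also squarefree, then
\begin{equation}\label{type1b}
\mathscr T(a,Y;W_K)\ll_{\eps,f}
K^4N(v)N(a)^\eps\big((Y/N(a))^{1/2}+N(a)^{1/2}\big).
\end{equation}
\end{prop}

The Type-II estimate is the following large sieve inequality.

\begin{theorem}\label{type2}
Let $A,B\geq1$, and let $(\alpha_a)$ be complex numbers supported on primary
squarefree $a$ with $N(a)\leq A$. Then
\[
\sum_{0<N(b)\leq B}\Big|\sum_a\alpha_a\rho(ab)\Big|^2
\ll_{\eps,f}(B+A^{2+\eps})\sum_a|\alpha_a|^2 .
\]
\end{theorem}

The bilinear estimates of \cite{DI} and \cite[Theorem~1.5]{Dun} correspond to
the factor $B+A^2B^{1/2}$. With $X=AB$ they are useful for $A$ up to
$X^{1/3}$. One then needs linear estimates beyond level $X^{2/3}$, which is
why the cubic large sieve enters \cite{Dun}. Theorem \ref{type2} is useful for
$A$ up to $X^{1/2}$, so any level exceeding $X^{1/2}$ by a power will do.

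\subsection{Brief sketch of the method}
Let $f_a$ be the function on $\HH$ with Fourier coefficients
$b\mapsto\rho(ab)$. Suppose $a$ is squarefree and $\gamma\in\Gamma$ has bottom
row $y$. We show that, up to a factor depending only on $a$,
\begin{equation}\label{sketch}
\overline{\chi(\gamma)}f_a(\gamma w)\quad\text{equals}\quad
\sum_{x\in(\OO/a)^2}\phi_a(x,w)\,\psi\Big(\frac{\det(x,y)}a\Big),
\end{equation}
where $\psi$ is an additive character. Each $\phi_a(x,w)$ is a value of $f$
times a root of unity, or is zero. The decisive point is that it is zero
unless $x/a$ has exact denominator $a$. This is a consequence of cubic
reciprocity. The underlying formalism, of homogeneous functions on the plane
and their Fourier transforms, is the classical model of the principal series
\cite{GGPS}.

\subsubsection{Linear sums}
By Parseval, \eqref{sketch} controls the mean square of $f_a$ over a
$\Gamma$-orbit. A point near a cusp is close to many points of its own orbit,
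and so $f_a$ cannot be very large there. This is in the spirit of the usual
local arguments for sup-norms, and it gives \eqref{type1b}. A sharper bound is
proved by Voronoi summation in \cite[Lemma~1.4]{Dun}. The bound \eqref{type1a}
is a form of Wilton's estimate \cite{Wil}.

\subsubsection{Bilinear sums}
We use the unfolding method of Rankin \cite{Ran} and Selberg \cite{Sel}. It
bounds the left side of Theorem \ref{type2} by an integral over
$\Gamma\backslash\HH$ of a sum over bottom rows $y$. By positivity we extend
this sum to all $y\in\OO^2$, and we apply Poisson summation using
\eqref{sketch}. Distinct $a$ give distinct denominators, so the zero frequency
is diagonal and contributes $B$. We unfold the other frequencies again, and
the divisor bound shows that they contribute $A^{2+\eps}$.

Deriving large sieve inequalities from Rankin--Selberg theory is a known
strategy; see Duke and Kowalski \cite{DK}. In the metaplectic setting, de
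Faveri, Dunn and Hoffstein \cite{FDH} use Rankin--Selberg theory at fixed
level to prove lower bounds for large sieve constants, and they suggest using
it with level structure for correlations of theta coefficients. From
\cite{Dun} we take the idea of averaging over $a$ in place of pointwise bounds
for $\rho$. The deduction in \S\ref{secproof} also follows the plan of
\cite[\S7]{Dun}. No result of \cite{Dun} is used.

\subsection{Conventions}
Implied constants may depend on $f$, on $\eps$ and on the constants in
\eqref{weight}. The value of $\eps>0$ may change from line to line, except in
\S\ref{sectype2}. Divisors, greatest common divisors and least common
multiples of primary elements are taken to be primary. Vectors are rows, and
$[x,y]$ is the determinant of the matrix with rows $x$ and $y$.

\section{Preliminaries and background}

\subsection{Eisenstein integers and cubic Gauss sums}
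Put
\[
\kappa:=2\pi/\sqrt3,\qquad
\psi(z):=\check e(-z/\lambda)=e^{-2i\kappa\operatorname{Im}z}.
\]
The lattice $\OO$ is its own dual for the pairing $\psi(zz')$. Cubic
reciprocity \cite[Chapter~9]{IR} states that $(a/p)_3=(p/a)_3$ for primary $a$
and $p$. For primary squarefree $a$ the character $(\cdot/a)_3$ is primitive
modulo $a$, so the normalised Gauss sum
\[
G_a:=\frac1{|a|}\sum_{m\bmod a}\cub ma\psi\Big(\frac ma\Big)
\]
has absolute value $1$.

A vector $x\in(\OO/a)^2$ is \emph{primitive} if its entries generate $\OO/a$.
The reduction map $\SL(\OO)\to\SL(\OO/3a)$ is onto. Hence, for primary $a$,
the primitive vectors are exactly the reductions of the top rows of elements
of $\Gamma$.

\subsection{Group action on $\HH$}
The group $\operatorname{GL}_2(\CC)$ acts on $\HH$ by isometries, with scalars
acting trivially. The action commutes with $\Delta$ and preserves
$dw=t^{-3}dz\,dt$, where $w=(z,t)$ and $dz$ is Lebesgue measure on $\CC$. We
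have
\begin{equation}\label{triangular}
\mat pq0d(z,t)=\big((pz+q)/d,\ |p/d|\,t\big).
\end{equation}
Write $T(j):=\mat1j01$ and $D_a:=\mat100a$. For $y=(c,d)\in\CC^2$ put
\[
\|y\|_w^2:=\frac{|cz+d|^2+|c|^2t^2}t .
\]
For $\sigma\in\SL(\CC)$ we have $\|y\sigma\|_w=\|y\|_{\sigma w}$. In
particular, if $\sigma$ has bottom row $y$, then the $t$-coordinate of
$\sigma w$ is $\|y\|_w^{-2}$. We shall need three standard facts.

\emph{Mean value inequality.} Let $\mathcal B(w,r)$ be the hyperbolic ball
with centre $w$ and radius $r$. If $\Delta F=-\tau(2-\tau)F$, then
\begin{equation}\label{meanvalue}
|F(w)|^2\ll\int_{\mathcal B(w,1)}|F(w')|^2\,dw'.
\end{equation}
This is the interior estimate for an elliptic equation. The constant depends
only on $\tau$, because the isometries act transitively.

\emph{Poisson summation.} For $Q>0$ and $\eta\in\CC^2$ we have
\begin{equation}\label{poisson}
\sum_{y\in\OO^2}\psi([\eta,y])\,e^{-\kappa\|y\|_w^2/Q}
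=Q^2\sum_{\xi\in\eta+\OO^2}e^{-\kappa Q\|\xi\|_w^2}.
\end{equation}
Indeed, for the pairing $\psi([\xi,y])$ the lattice $\OO^2$ is self-dual, and
$e^{-\kappa\|y\|_w^2}$ is its own Fourier transform. For $w=(0,1)$ the latter
is the usual Gaussian integral. The general case follows since $\SL(\CC)$
preserves $[\xi,y]$.

\emph{Unfolding.} Let $\xi_0=(0,m)\sigma$ with $m\in\CC^\times$ and
$\sigma\in\SL(\OO)$. Since $\Gamma$ is normal in $\SL(\OO)$, the stabiliser of
$\xi_0$ in $\Gamma$ is $\sigma^{-1}T(3\OO)\sigma$. Suppose that
$\Phi(\xi,\gamma w)=\Phi(\xi\gamma,w)$ for all $\gamma\in\Gamma$, that $\Phi$
is bounded and continuous in $w$, and that $c>0$. Then
\begin{multline}\label{unfold}
\int_{\Gamma\backslash\HH}\sum_{\xi\in\xi_0\Gamma}
\Phi(\xi,w)e^{-c\|\xi\|_w^2}\,dw\\
=\int_0^\infty e^{-cN(m)/t}\int_{\CC/3\OO}
\Phi\big(\xi_0,\sigma^{-1}(z,t)\big)\,dz\,\frac{dt}{t^3}.
\end{multline}
Fix a set $\Sigma$ of representatives for the finite group $\SL(\OO)/\Gamma$.
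As $\OO$ is a principal ideal domain, every $\Gamma$-orbit in
$\OO^2\setminus\{0\}$ contains a vector $(0,m)\sigma$ with $0\neq m\in\OO$ and
$\sigma\in\Sigma$. For $\Phi=1$ the right side of \eqref{unfold} is
$O_c(N(m)^{-2})$. Hence $\sum_{\xi\in\OO^2}e^{-c\|\xi\|_w^2}$ is integrable
over $\Gamma\backslash\HH$, which has finite volume. This justifies all
interchanges in \S\ref{sectype2}.

\subsection{Cubic metaplectic cusp forms}
Put $k(r):=rK_{\tau-1}(4\pi r/\sqrt{27})$. Since $\lambda^3=-3\lambda$, the
expansion \eqref{fourier0} reads
\begin{equation}\label{fourier}
f(z,t)=\sum_{0\neq n\in\OO}\frac{\rho(n)}{|n|}\,k(|n|t)\,\psi(nz/3).
\end{equation}
Let $\sigma\in\SL(\OO)$ and $j\in\OO$. The matrix $\sigma T(9j)\sigma^{-1}$ is
a cube in $\Gamma$, so $\chi$ is trivial on it. The expansion of $f$ at the
cusp $\sigma\infty$ \cite[Theorem~0.3.1]{Pro} therefore has the form
\begin{equation}\label{fouriersigma}
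f(\sigma(z,t))=\sum_{0\neq n\in\OO}
\frac{\rho_\sigma(n)}{|n|}\,k(|n|t/3)\,\psi(nz/9).
\end{equation}
Here $|\rho_\sigma(n)|$ depends only on $n$ and the coset $\Gamma\sigma$. We
put $\rho^*(n):=\max_\sigma|\rho_\sigma(n)|$, and note that
$3|\rho(n)|\leq\rho^*(3n)$.

A cusp form decays at every cusp, so \emph{$f$ is bounded on $\HH$}. Each term
of \eqref{fourier} is then bounded, and hence so is $k$. The asymptotic
$K_{\tau-1}(r)\sim(\pi/2r)^{1/2}e^{-r}$ shows that $k$ decays exponentially,
and lets us fix $r_0>0$ such that $k$ has no zero in $[r_0,2r_0]$. Parseval's
identity for \eqref{fouriersigma} at $t=3r_0Z^{-1/2}$ now gives
$\sum_{Z\leq N(n)\leq2Z}|\rho_\sigma(n)|^2\ll Z$. Summing dyadically, we
obtain Hecke's bound
\begin{equation}\label{hecke}
\sum_{0<N(n)\leq Z}\rho^*(n)^2\ll Z .
\end{equation}

\section{Vaughan's identity}
We use the identity of Vaughan \cite{Vau} in the following form.

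\begin{lemma}\label{vaughan}
Let $R,S\geq1$. For primary $b$ put
\begin{equation}\label{beta}
\beta_b:=\sum_{\substack{d\mid b\\N(d)>S}}\Lambda(d)
=\log N(b)-\sum_{\substack{d\mid b\\N(d)\leq S}}\Lambda(d).
\end{equation}
If $n$ is primary and $S<N(n)\leq RS$, then
\[
\Lambda(n)=\sum_{\substack{ab=n\\N(a)\leq R}}\mu(a)\beta_b .
\]
\end{lemma}

\begin{proof}
Without the condition $N(a)\leq R$ this is M\"obius inversion. The condition
is automatic, because $\beta_b\neq0$ forces $N(b)>S$.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}\label{secproof}
Here we assume Proposition \ref{type1} and Theorem \ref{type2}. They are
proved in \S\S\ref{sectransform}--\ref{sectype2}.

\begin{proof}[Proof of Theorem \ref{main}]
Put
\[
Y=27X,\qquad L=Y^{1/11},\qquad R=2Y^{5/11},\qquad S=Y^{6/11}.
\]
Every $n$ that contributes to $\mathscr P_f$ is primary and has
$Y\leq N(n)\leq2Y=RS$. Lemma~\ref{vaughan} gives
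\[
\mathscr P_f(X,v,u;W_K)=
\sum_{\substack{a,b\text{ primary},\ N(a)\leq R\\
ab\equiv u\ (\mathrm{mod}\ v)}}
\mu(a)\beta_b\,\rho(ab)W_K\Big(\frac{N(ab)}Y\Big)
=\mathscr P_1+\mathscr P_2,
\]
where $\mathscr P_1$ contains the terms with $N(a)\leq L$ and $\mathscr P_2$
the rest.

\emph{Estimate for $\mathscr P_1$.} Put $W_{K,a}(x):=W_K(x)\log(xY/N(a))$. By
\eqref{beta},
\[
\mathscr P_1=\sum_{N(a)\leq L}\mu(a)\Big(\mathscr T(a,Y;W_{K,a})
-\sum_{N(d)\leq S}\Lambda(d)\mathscr T(ad,Y;W_K)\Big),
\]
with $a$ and $d$ primary. The function $W_{K,a}/\log Y$ satisfies
\eqref{weight}, so \eqref{type1a} applies to the first term. If
$\mu(a)\Lambda(d)\neq0$ and $ad$ is not squarefree, then $d$ is a proper prime
power or a prime divisor of $a$. For each $a$ there are $O(S^{1/2}Y^\eps)$
such $d$, and for these we use \eqref{type1a} again. When $ad$ is squarefree
we use \eqref{type1b}. Altogether,
\[
\mathscr P_1\ll K^4N(v)Y^\eps\big(L(SY)^{1/2}+(LSY)^{1/2}+(LS)^{3/2}\big)
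\ll K^4N(v)Y^{21/22+\eps}.
\]

\emph{Estimate for $\mathscr P_2$.} Split the sum into dyadic ranges
$A/2<N(a)\leq A$ with $L\leq A\leq2R$. In such a range we may impose
$N(b)\leq4Y/A$. We detect $ab\equiv u\pmod v$ by averaging over the characters
of $(\OO/v)^\times$. By Mellin inversion,
\[
W_K(x)=\int_{\mathbb R}\widetilde W(r)x^{ir}\,dr,\qquad
\widetilde W(r)\ll(1+|r|/K)^{-2}.
\]
These two steps separate $a$ from $b$ at the cost of a factor $O(K)$. Since
$0\leq\beta_b\leq\log N(b)$, Cauchy--Schwarz and Theorem \ref{type2} bound the
contribution of the range by
\[
KY^\eps\,(Y/A)^{1/2}\,(Y/A+A^2)^{1/2}A^{1/2}.
\]
Hence $\mathscr P_2\ll KY^\eps(YL^{-1/2}+Y^{1/2}R)\ll KY^{21/22+\eps}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For large $Y$ take $K=Y^{1/99}$. Choose $0\leq W_K\leq1$ as in \eqref{weight}
with $W_K=1$ on $[1+1/K,2-1/K]$. Then $W_K(N(n)/Y)$ differs from the indicator
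of $Y<N(n)\leq2Y$ for only $O(Y/K)$ elements $n$. By Theorem \ref{main},
Cauchy--Schwarz and \eqref{hecke}, the part of the first sum with
$Y<N(n)\leq2Y$ is
\[
\ll_vY^\eps\big(K^4Y^{21/22}+YK^{-1/2}\big)\ll Y^{1-1/198+\eps}.
\]
Now sum over $Y=X/2,X/4,\dots$. The two sums in the corollary differ only by
the $O(X^{1/2+\eps})$ proper prime powers, which contribute $O(X^{3/4+\eps})$
by Cauchy--Schwarz and \eqref{hecke}.
\end{proof}

\section{A transformation formula for dilates}\label{sectransform}
For primary $a$ define
\begin{equation}\label{fa}
f_a(w):=\frac1{|a|}\sum_{j\bmod a}f\big(D_aT(3j)w\big)
=\sum_{0\neq b\in\OO}\frac{\rho(ab)}{|b|}\,k(|b|t)\,\psi(bz/3).
\end{equation}
The second equality follows from \eqref{fourier}, because
$D_aT(3j)w=((z+3j)/a,t/|a|)$ and the sum of $\psi(nj/a)$ over $j$ detects
$a\mid n$. The first expression shows that $f_a$ has the same Laplace
eigenvalue as $f$, and that
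\begin{equation}\label{trivial}
f_a(w)\ll|a| .
\end{equation}
In the rest of this section $a$ is primary and squarefree.

\begin{lemma}\label{philemma}
For primitive $x\in(\OO/a)^2$, choose $\gamma_x\in\Gamma$ whose top row
reduces to $x$, and put
\begin{equation}\label{phi}
\phi_a(x,w):=\overline{\chi(\gamma_x)}\,f(D_a\gamma_xw).
\end{equation}
Put $\phi_a(x,w):=0$ if $x$ is not primitive. Then $\phi_a$ does not depend on
the choices, and for $\theta\in(\OO/a)^\times$ and $\gamma\in\Gamma$ we have
\begin{equation}\label{phirules}
\phi_a(\theta x,w)=\cub\theta a\phi_a(x,w),\qquad
\phi_a(x,\gamma w)=\chi(\gamma)\phi_a(x\gamma,w).
\end{equation}
\end{lemma}

\begin{proof}
Let $x$ be primitive, and let $\gamma'\in\Gamma$ have top row congruent to
$\theta x$. Then $\delta:=\gamma'\gamma_x^{-1}=\mat pqcd$ has
$(p,q)\equiv(\theta,0)\pmod a$. Hence
$D_a\delta D_a^{-1}=\mat p{q/a}{ac}d$ lies in $\Gamma$, and cubic reciprocity
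gives
\[
\chi(D_a\delta D_a^{-1})=\cub ap\chi(\delta)=\cub\theta a\chi(\delta).
\]
(If $c=0$ then $p=1$, and every factor is $1$.) By the automorphy of $f$,
\[
\overline{\chi(\gamma')}\,f(D_a\gamma'w)
=\overline{\chi(\delta\gamma_x)}\,\chi(D_a\delta D_a^{-1})f(D_a\gamma_xw)
=\cub\theta a\overline{\chi(\gamma_x)}\,f(D_a\gamma_xw).
\]
For $\theta=1$ this shows that $\phi_a$ is well defined, and for general
$\theta$ it is the first rule. The second rule follows on taking
$\gamma_{x\gamma}=\gamma_x\gamma$.
\end{proof}

Note that $|\phi_a|\leq\sup|f|\ll1$. For $y\in\OO^2$ define the finite Fourier
transform
\begin{equation}\label{Fa}
F_a(y,w):=\frac1{G_aN(a)}\sum_{x\in(\OO/a)^2}
\phi_a(x,w)\,\psi\Big(\frac{[x,y]}a\Big).
\end{equation}
From \eqref{phirules}, the relation $[x\gamma,y\gamma]=[x,y]$ and Parseval's
identity we get, for $\gamma\in\Gamma$ and $\theta\in(\OO/a)^\times$,
\begin{gather}
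F_a(y,\gamma w)=\chi(\gamma)F_a(y\gamma,w),\label{Fequi}\\
|F_a(\theta y,w)|=|F_a(y,w)|,\qquad
\sum_{y\in(\OO/a)^2}|F_a(y,w)|^2\ll N(a)^2.\label{Fparseval}
\end{gather}
Together with \eqref{Fequi}, the next result is the identity described in
\eqref{sketch}.

\begin{prop}\label{key}
We have $F_a((0,1),w)=f_a(w)$.
\end{prop}

\begin{proof}
Put $E(m):=\sum_{j\bmod a}\phi_a((m,j),w)$. Taking $\gamma_x=T(3j)$ in
\eqref{phi} shows that $E(1)=|a|f_a(w)$. By \eqref{phirules},
$E(\theta m)=(\theta/a)_3E(m)$ for every $\theta\in(\OO/a)^\times$.

Suppose that a prime $\varpi$ divides both $m$ and $a$. As $a$ is squarefree,
there is a unit $\theta\equiv1\pmod{a/\varpi}$ with $(\theta/a)_3\neq1$. Then
$\theta m\equiv m\pmod a$, so $E(m)=0$. It follows that $E(m)=(m/a)_3E(1)$ for
all $m$, and therefore
\[
F_a((0,1),w)=\frac1{G_aN(a)}\sum_{m\bmod a}E(m)\psi\Big(\frac ma\Big)
=\frac{E(1)}{|a|}=f_a(w).\qedhere
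\]
\end{proof}

\section{Type-I estimates}
We first improve \eqref{trivial} near a cusp.

\begin{lemma}\label{pointwise}
Let $a$ be primary and squarefree, and let $y=(c,d)\in\OO^2$ with $c\neq0$
coprime to $a$. Then for all $w\in\HH$,
\[
f_a(w)\ll N(a)^\eps\big(1+|a|\,\|y\|_w^2\big).
\]
\end{lemma}

\begin{proof}
Choose $\sigma\in\SL(\CC)$ with bottom row $y$. For $j\in\OO$ put
\[
\gamma_j:=\sigma^{-1}T(3j)\sigma=
\begin{pmatrix}1+3jcd&3jd^2\\-3jc^2&1-3jcd\end{pmatrix}\in\Gamma,
\]
and let $y_j$ be its bottom row. The $y_j$ are primitive modulo $a$, and
$[y_i,y_j]=3c^2(j-i)$. Hence the vectors $\theta y_j$, for
$\theta\in(\OO/a)^\times$ and $j\in\OO/a$, are distinct modulo $a$. By
Proposition~\ref{key} and \eqref{Fequi} we have
$|f_a(\gamma_jw')|=|F_a(y_j,w')|$, which depends on $j$ only modulo $a$. There
are $\gg N(a)^{1-\eps}$ units modulo $a$, so \eqref{Fparseval} gives
\begin{equation}\label{orbit}
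\sum_{j\bmod a}|f_a(\gamma_jw')|^2\ll N(a)^{1+\eps}\qquad(w'\in\HH).
\end{equation}

The point $\sigma w$ has $t$-coordinate $J:=\|y\|_w^{-2}$. If $|j|\leq J$,
then $T(3j)$ moves $\sigma w$ by a hyperbolic distance at most $3$, and so
$\mathcal B(w,1)\subset\gamma_j\mathcal B(w,4)$. For these $j$,
\eqref{meanvalue} yields
\[
|f_a(w)|^2\ll\int_{\mathcal B(w,4)}|f_a(\gamma_jw')|^2\,dw'.
\]
There are $\asymp1+J^2$ such $j$, and $O(1+J^2/N(a))$ of them lie in each
class modulo $a$. Averaging over them and using \eqref{orbit}, we obtain
\[
|f_a(w)|^2\ll\frac{1+J^2/N(a)}{1+J^2}\,N(a)^{1+\eps}
\leq N(a)^\eps\Big(1+\frac{N(a)}{J^2}\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{type1}]
We may assume $(a,v)=1$, as otherwise the sum is empty. Then $b$ runs over one
class modulo $v$, which we detect by averaging over additive characters. With
$B=Y/N(a)$, it suffices to bound
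\[
\mathscr T_h:=\sum_b\rho(ab)\,\psi(hb/v)\,W_K(N(b)/B)
\]
uniformly for $h\in\OO$. The function
$V(\zeta):=|\zeta|W_K(|\zeta|^2)/k(r_0|\zeta|)$ is smooth and supported in
$1\leq|\zeta|\leq\sqrt2$, and its derivatives of order $j$ are $O_j(K^j)$. By
Fourier inversion,
\[
V(\zeta)=\int_\CC\widehat V(z)\psi(\zeta z/3)\,dz,\qquad
\widehat V(z)\ll(1+|z|/K)^{-5}.
\]
Now $W_K(N(b)/B)=\sqrt B\,V(b/\sqrt B)\,|b|^{-1}k(r_0|b|/\sqrt B)$. Comparing
with \eqref{fa}, we find
\[
\mathscr T_h=\sqrt B\int_\CC\widehat V(z)f_a(w_z)\,dz,\qquad
w_z:=\Big(\frac{3h}v+\frac z{\sqrt B},\ \frac{r_0}{\sqrt B}\Big).
\]
Inserting \eqref{trivial} gives $\mathscr T_h\ll K^2|a|\sqrt B=K^2Y^{1/2}$,
which proves \eqref{type1a}. For squarefree $a$ we insert Lemma
\ref{pointwise} instead, with $y=(v,-3h)$. Since
\[
\|y\|_{w_z}^2=\frac{N(v)(|z|^2+r_0^2)}{r_0\sqrt B},
\]
this gives $\mathscr T_h\ll N(a)^\eps(K^2\sqrt B+K^4N(v)|a|)$, which proves
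\eqref{type1b}.
\end{proof}

\section{Type-II estimates via unfolding}\label{sectype2}
In this section we prove Theorem \ref{type2}. Put $Q=B^{1/2}\geq1$. We shall
bound
\[
\mathscr I:=\int_{\Gamma\backslash\HH}\sum_{y\in\OO^2}
\Big|\sum_a\alpha_aF_a(y,w)\Big|^2e^{-\kappa\|y\|_w^2/Q}\,dw
\]
from below and from above.

\subsection{The lower bound}
Discard all $y$ outside the orbit $(0,1)\Gamma$. By \eqref{Fequi} we may apply
\eqref{unfold}, and Proposition \ref{key} gives
\[
\mathscr I\geq\int_0^\infty e^{-\kappa/(Qt)}\int_{\CC/3\OO}
\Big|\sum_a\alpha_af_a(z,t)\Big|^2dz\,\frac{dt}{t^3}.
\]
We insert \eqref{fa}, apply Parseval's identity and substitute $r=|b|t$. This
gives
\begin{equation}\label{lower}
\begin{split}
\mathscr I&\gg\sum_{b\neq0}\Big|\sum_a\alpha_a\rho(ab)\Big|^2
\int_0^\infty|k(r)|^2e^{-\kappa|b|/(Qr)}\,\frac{dr}{r^3}\\
&\gg\sum_{0<N(b)\leq B}\Big|\sum_a\alpha_a\rho(ab)\Big|^2 .
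\end{split}
\end{equation}

\subsection{Application of Poisson summation}
Open the square in $\mathscr I$, insert \eqref{Fa}, and apply \eqref{poisson}
with $\eta=x_1/a_1-x_2/a_2$. Since $|G_a|=1$, we obtain
\begin{equation}\label{opened}
\mathscr I\leq\sum_{a_1,a_2}|\alpha_{a_1}\alpha_{a_2}|\,|\mathscr I(a_1,a_2)|,
\end{equation}
where, writing $g=(a_1,a_2)$ and $\ell=a_1a_2/g$,
\begin{align}
\mathscr I(a_1,a_2)&:=\frac{Q^2}{N(a_1a_2)}\int_{\Gamma\backslash\HH}
\sum_{\xi\in\ell^{-1}\OO^2}H(\xi,w)\,e^{-\kappa Q\|\xi\|_w^2}\,dw,\notag\\
H(\xi,w)&:=\sum_{\substack{x_1\in(\OO/a_1)^2,\ x_2\in(\OO/a_2)^2\\
x_1/a_1-x_2/a_2\,\equiv\,\xi\ (\mathrm{mod}\ \OO^2)}}
\phi_{a_1}(x_1,w)\overline{\phi_{a_2}(x_2,w)}.\label{H}
\end{align}
The map $(x_1,x_2)\mapsto x_1/a_1-x_2/a_2$ is a homomorphism onto
$(\ell^{-1}\OO/\OO)^2$, so the sum \eqref{H} has $N(g)^2$ terms. By
\eqref{phirules} we have $H(\xi,\gamma w)=H(\xi\gamma,w)$ for
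$\gamma\in\Gamma$.

\subsection{Diagonal: $\xi=0$}
In a non-zero term of \eqref{H} each $x_i$ is primitive, so $x_i/a_i$ has
annihilator $a_i\OO$ modulo $\OO^2$. Thus $H(0,w)=0$ unless $a_1=a_2$, and in
that case $H(0,w)\ll N(a_1)^2$. The terms with $\xi=0$ therefore contribute
\begin{equation}\label{diagonal}
\ll Q^2\sum_a|\alpha_a|^2=B\sum_a|\alpha_a|^2
\end{equation}
to \eqref{opened}.

\subsection{Off-diagonal: $\xi\neq0$}
Each remaining $\Gamma$-orbit contains a vector $\xi_0=(0,m/\ell)\sigma$ with
$0\neq m\in\OO$ and $\sigma\in\Sigma$. We first bound the inner integral in
\eqref{unfold}.

\begin{lemma}\label{constantterm}
For such $\xi_0$ and all $t>0$,
\[
\int_{\CC/3\OO}H\big(\xi_0,\sigma^{-1}(z,t)\big)\,dz
\ll N(g)^2\sum_{s\mid g}\ \sum_{a_1n_1=a_2n_2\neq0}
\frac{\rho^*(n_1)\rho^*(n_2)}{|n_1n_2|}
\Big|k\Big(\frac{|a_1n_1|t}{3N(s)}\Big)\Big|^2,
\]
where the inner sum is over $n_1,n_2\in\OO$.
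\end{lemma}

\begin{proof}
The integrand has period lattice $3\OO$, so the integral is a constant times
its mean value over $z\in\CC$. It therefore suffices to bound the mean value
of each term of \eqref{H} by the double sum in the statement. Fix a term with
$x_1$ and $x_2$ primitive. By \eqref{phi},
\[
\phi_{a_i}\big(x_i,\sigma^{-1}(z,t)\big)
=\overline{\chi(\gamma_{x_i})}\,f\big(M_i(z,t)\big),\qquad
M_i:=D_{a_i}\gamma_{x_i}\sigma^{-1}.
\]
Let $p_i,c_i$ be the entries of the first column of $\gamma_{x_i}\sigma^{-1}$.
Multiply the congruence in \eqref{H} on the right by $\sigma^{-1}$ and compare
first coordinates. This gives
\[
p_1/a_1\equiv p_2/a_2\pmod\OO .
\]
So the two fractions have the same reduced denominator $s$, and $s\mid g$. The
first column of $M_i$ has entries $p_i$ and $a_ic_i$. As $(p_i,c_i)=1$, their
greatest common divisor is $(p_i,a_i)=a_i/s$. Since $\det M_i=a_i$, we
conclude that
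\[
M_i=\sigma_i\begin{pmatrix}a_i/s&*\\0&s\end{pmatrix}
\qquad\text{for some }\sigma_i\in\SL(\OO).
\]
By \eqref{triangular} and \eqref{fouriersigma} there are $z_i\in\CC$,
independent of $z$, such that
\[
f\big(M_i(z,t)\big)=\sum_{n\neq0}\frac{\rho_{\sigma_i}(n)}{|n|}\,
k\Big(\frac{|a_in|t}{3N(s)}\Big)\,\psi\Big(\frac{a_inz}{9s^2}+nz_i\Big).
\]
In the mean value of $f(M_1(z,t))\overline{f(M_2(z,t))}$, only the pairs of
frequencies with $a_1n_1=a_2n_2$ survive. The lemma follows.
\end{proof}

Now apply \eqref{unfold} and Lemma \ref{constantterm} to each orbit, and sum
over all $m$ and $\sigma$. The bound in the lemma is independent of both.
Since $e^{-r}\ll r^{-2-\eps}$, we have
\[
\sum_{m\neq0}\exp\Big(-\frac{\kappa QN(m)}{N(\ell)t}\Big)
\ll\Big(\frac{N(\ell)t}Q\Big)^{2+\eps}.
\]
Since $k$ is bounded and decays exponentially, we also have
$\int_0^\infty|k(Ct)|^2t^{\eps-1}dt\ll C^{-\eps}$ for $C>0$. Hence the terms
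with $\xi\neq0$ contribute to $\mathscr I(a_1,a_2)$ an amount
\begin{multline*}
\ll\frac{Q^2N(g)^2}{N(a_1a_2)}\Big(\frac{N(\ell)}Q\Big)^{2+\eps}
\sum_{s\mid g}N(s)^\eps\sum_{a_1n_1=a_2n_2\neq0}
\frac{\rho^*(n_1)\rho^*(n_2)}{|n_1n_2|\,|a_1n_1|^\eps}\\
\ll A^{2+4\eps}\sum_{a_1n_1=a_2n_2\neq0}
\frac{\rho^*(n_1)\rho^*(n_2)}{|n_1n_2|\,|a_1n_1|^\eps}.
\end{multline*}
In the last step we used $g\ell=a_1a_2$, $Q\geq1$ and the divisor bound.

Finally we sum over $a_1$ and $a_2$, grouping the terms by
$h=a_1n_1=a_2n_2$. Each $h$ has $O(|h|^{\eps/2})$ divisors. By Cauchy--Schwarz
and \eqref{hecke}, the off-diagonal contribution to \eqref{opened} is
\begin{equation}\label{offdiagonal}
\begin{split}
&\ll A^{2+4\eps}\sum_{h\neq0}\frac1{|h|^\eps}
\Big(\sum_{an=h}|\alpha_a|\frac{\rho^*(n)}{|n|}\Big)^2\\
&\ll A^{2+4\eps}\sum_a|\alpha_a|^2
\sum_{n\neq0}\frac{\rho^*(n)^2}{|n|^{2+\eps/2}}
\ll A^{2+4\eps}\sum_a|\alpha_a|^2 .
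\end{split}
\end{equation}
Theorem \ref{type2} follows from \eqref{lower}, \eqref{opened},
\eqref{diagonal} and \eqref{offdiagonal} on replacing $\eps$ by $\eps/4$.\qed

\begin{thebibliography}{GGPS69}

\bibitem[DI90]{DI}
W.~Duke and H.~Iwaniec, \emph{Bilinear forms in the Fourier coefficients of
half-integral weight cusp forms and sums over primes}, Math. Ann.
\textbf{286} (1990), 783--802.

\bibitem[DK00]{DK}
W.~Duke and E.~Kowalski, \emph{A problem of Linnik for elliptic curves and
mean-value estimates for automorphic representations}, Invent. Math.
\textbf{139} (2000), 1--39.

\bibitem[Dun25]{Dun}
A.~Dunn, \emph{Metaplectic cusp forms and the large sieve}, Algebra Number
Theory \textbf{19} (2025), no.~9, doi:10.2140/ant.2025.19.1823. Numbering as
in arXiv:2403.13151.

\bibitem[FDH26]{FDH}
A.~de Faveri, A.~Dunn and J.~Hoffstein, \emph{Non-orthogonality of the cubic
and quartic large sieves via Rankin--Selberg}, arXiv:2607.07911 (2026).

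\bibitem[GGPS69]{GGPS}
I.~M. Gel'fand, M.~I. Graev and I.~I. Piatetski-Shapiro, \emph{Representation
theory and automorphic functions}, W.~B. Saunders, 1969.

\bibitem[IR90]{IR}
K.~Ireland and M.~Rosen, \emph{A classical introduction to modern number
theory}, 2nd ed., Graduate Texts in Mathematics 84, Springer, 1990.

\bibitem[Kub66]{Kub}
T.~Kubota, \emph{Ein arithmetischer Satz \"uber eine Matrizengruppe}, J. Reine
Angew. Math. \textbf{222} (1966), 55--57.

\bibitem[Pro98]{Pro}
N.~Proskurin, \emph{Cubic metaplectic forms and theta functions}, Lecture
Notes in Mathematics 1677, Springer, 1998.

\bibitem[Ran39]{Ran}
R.~A. Rankin, \emph{Contributions to the theory of Ramanujan's function
$\tau(n)$ and similar arithmetical functions. II}, Proc. Cambridge Philos.
Soc. \textbf{35} (1939), 357--372.

\bibitem[Sel40]{Sel}
A.~Selberg, \emph{Bemerkungen \"uber eine Dirichletsche Reihe, die mit der
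Theorie der Modulformen nahe verbunden ist}, Arch. Math. Naturvid.
\textbf{43} (1940), 47--50.

\bibitem[Vau77]{Vau}
R.~C. Vaughan, \emph{Sommes trigonom\'etriques sur les nombres premiers},
C.~R. Acad. Sci. Paris S\'er.~A \textbf{285} (1977), 981--983.

\bibitem[Wil29]{Wil}
J.~R. Wilton, \emph{A note on Ramanujan's arithmetical function $\tau(n)$},
Proc. Cambridge Philos. Soc. \textbf{25} (1929), 121--129.

\end{thebibliography}
\end{document}
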